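# A short proof of pathwise stability for likelihood estimators of diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diehl, Friz and Mai showed that the maximum likelihood estimator of a linear drift parameter in a nondegenerate diffusion is a continuous function of the observed rough path and of the volatility. We derive their theorem from two elementary inequalities, one for martingales and one for Riemann sums, and prove both. The argument quotes no result of rough path theory. It needs no moment bounds, no Kolmogorov criterion and no estimate for the difference of two rough integrals. An example shows that our smoothness threshold for the coefficients cannot be lowered.

## 1. Introduction

Fix $T>0$, a finite-dimensional Euclidean space $\mathbb V$, and Lipschitz maps $h:\mathbb R^d\to L(\mathbb V,\mathbb R^d)$ and $\Sigma:\mathbb R^d\to\mathbb R^{d\times d}$. Suppose that $C=\Sigma\Sigma^\top$ is everywhere invertible. For $A\in\mathbb V$, let $\mathbb P^{A,\Sigma}$ be the law on $C([0,T],\mathbb R^d)$ of the solution to

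$$dX_t=h(X_t)A\,dt+\Sigma(X_t)\,dW_t,\qquad X_0=x_0,$$

where $W$ is a Brownian motion. Put $F=h^\top C^{-1}$. By Girsanov's theorem [11, Theorem III.5.34], these laws are equivalent as $A$ varies, and the log-likelihood relative to $\mathbb P^{0,\Sigma}$ is $\langle S_T,A\rangle-\frac12\langle I_TA,A\rangle$, where

$$S_T=\int_0^TF(X_t)\,dX_t\quad\text{(Itô)},\qquad I_T=\int_0^T(h^\top C^{-1}h)(X_t)\,dt.$$

When $I_T$ is invertible, the maximum likelihood estimator (MLE) is therefore $\hat A_T=I_T^{-1}S_T$.

**Example 1 (Ornstein–Uhlenbeck process).** For $dX_t=AX_t\,dt+\sigma\,dW_t$, with a matrix $A$ and a scalar $\sigma>0$,

$$\hat A_T^\top=\Big(\int_0^TX_t\otimes X_t\,dt\Big)^{-1}\Big(x_0\otimes X_{0,T}+\mathbb X_{0,T}-\tfrac12\sigma^2T\,I\Big).$$

Here $X_{s,t}=X_t-X_s$, and $\mathbb X_{s,t}=\int_s^tX_{s,r}\otimes\circ\,dX_r$ is the iterated Stratonovich integral.

In this example the estimator is visibly continuous in $(X,\mathbb X,\sigma)$, because $F$ is affine. Diehl, Friz and Mai [3] proved such continuity for general coefficients, in the Hölder rough path metric. Three questions have to be settled:

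- **(Q1)** Why is $(X,\mathbb X)$ almost surely a Hölder rough path?
- **(Q2)** Why does the rough integral of $F$ exist and depend continuously on both the path and $F$?
- **(Q3)** Why does it reproduce the Itô integral $S_T$, after a correction?

In [3] these are answered by citation. The shortest complete route we know in the literature follows Friz and Hairer [6]; see [18] for a recent exposition. Our proof compares with it as follows.

| | Usual route | Present proof |
|---|---|---|
| (Q1) | Localization, Burkholder–Davis–Gundy bounds for both levels, and chaining through the rough Kolmogorov criterion [6, Theorem 3.1] | One exponential bound on short windows, which serves for both levels |
| (Q2) | The sewing lemma [6, Lemma 4.2], then stability estimates for composition and integration of controlled paths [6, Theorem 4.17] | One chain of partitions gives uniform convergence of the Riemann sums, and continuity is inherited from them |
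| (Q3) | An $L^2$ estimate for the second-order terms [6, Proposition 5.1], then Itô–Stratonovich conversion | An exact identity for each Riemann sum |

Difference estimates would also give a modulus of continuity. The theorem of [3] does not assert one, and we do not derive one.

Section 2 contains the martingale inequality and Section 3 the rough path definitions. The theorem is stated in Section 4 and proved in Section 5. Section 6, which the proof does not use, shows that some smoothness of the coefficients is necessary.

The statements behind (Q1)–(Q3) are known, and our contribution is the shorter route through them. The rough integral is due to Lyons [13]. Our construction is still a sewing argument, descended from Young [20], Gubinelli [8] and Feyel and de La Pradelle [4]. The closest treatment of arbitrary partitions is the dyadic allocation of Yaskov [19] and Lê [12, Lemma 2.14], which we replace by simply adding the dyadic points to the partition. Passing continuity through a uniform limit is a standard device. Reading the sums as integrals of piecewise affine one-forms is the viewpoint of Lyons and Yang [14].

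Martingale lifts are constructed in [1, 7, 9], and consistency with Itô integration is also proved in [10, Lemma 2.9]. Combining the exponential inequality with Borel–Cantelli is a classical method of McKean [15], and overlapping windows are familiar from proofs of Lévy's modulus of continuity. Perkowski and Prömel [16] use a pathwise exponential inequality in their work on model-free integrals and $p$-variation lifts.

## 2. A first step: martingales with small bracket

For a real continuous local martingale $M$ on a compact interval, started at $0$, write $M^*=\sup_t|M_t|$ and let $\langle M\rangle$ be its total quadratic variation. The following classical bound [17, Exercise IV.3.16] is the only probabilistic estimate in the proof.

**Lemma 2.** *For all $a,b>0$,*

$$\mathbb P\big(M^*>a,\ \langle M\rangle\le b\big)\le2e^{-a^2/(2b)}.\tag{2.1}$$

*Proof.* Let $\lambda=a/b$. The two processes $\exp(\pm\lambda M_t-\frac12\lambda^2\langle M\rangle_t)$ are positive supermartingales started at $1$. On the event in question, one of them exceeds $z=e^{a^2/(2b)}$ at some time. Each does so with probability at most $1/z$. ∎

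Letting $b\downarrow0$ shows that $\langle M^n\rangle\to0$ in probability implies $(M^n)^*\to0$ in probability.

From now on we work under $\mathbb P^{0,\Sigma}$. Then $X$ is a continuous local martingale with $d\langle X^i,X^j\rangle_t=C^{ij}(X_t)\,dt$, and $C(X_t)$ is bounded along each path. Hence, for adapted piecewise continuous integrands $H^n$,

$$\sup_t|H^n_t|\to0\ \text{ a.s.}\quad\Longrightarrow\quad\sup_t\Big|\int_0^tH^n_r\,dX_r\Big|\to0\ \text{ in probability.}\tag{2.2}$$

## 3. Brief review of rough paths

Fix $\alpha\in(1/3,1/2)$. All vectors and tensors carry Euclidean norms. The space $\mathscr C^\alpha_g$ of geometric rough paths consists of the pairs $\mathbf X=(X,\mathbb X)$, with $X_t\in\mathbb R^d$ and $\mathbb X_{s,t}\in\mathbb R^{d\times d}$, such that for some $K$ and all $0\le s\le u\le t\le T$,

$$|X_{s,t}|\le K(t-s)^\alpha,\qquad|\mathbb X_{s,t}|\le K^2(t-s)^{2\alpha},\tag{3.1}$$

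$$\mathbb X_{s,t}=\mathbb X_{s,u}+\mathbb X_{u,t}+X_{s,u}\otimes X_{u,t},\tag{3.2}$$

and $2\operatorname{Sym}\mathbb X_{s,t}=X_{s,t}\otimes X_{s,t}$. Identity (3.2) is Chen's relation. We use the metric

$$\rho_\alpha(\mathbf X,\mathbf Y)=|X_0-Y_0|+\sup_{s<t}\frac{|X_{s,t}-Y_{s,t}|}{(t-s)^\alpha}+\sup_{s<t}\frac{|\mathbb X_{s,t}-\mathbb Y_{s,t}|}{(t-s)^{2\alpha}}.$$

The first term vanishes on paths started at $x_0$. A piecewise smooth path has the canonical lift $\mathbb X_{s,t}=\int_s^tX_{s,r}\otimes\dot X_r\,dr$.

Fix also $\gamma\in(0,1]$ with

$$\varepsilon:=(2+\gamma)\alpha-1>0.\tag{3.3}$$

The choice $\gamma=1$ is always allowed. A function is of class $C^{1,\gamma}_{\rm loc}$ if it is $C^1$ and its derivative is $\gamma$-Hölder on every ball.

Let $F:\mathbb R^d\to L(\mathbb R^d,\mathbb V^*)$ be of this class, with columns $F_j$. For a matrix $Q$ put $DF(x)\cdot Q=\sum_{i,j}\partial_iF_j(x)Q^{ij}$. For a partition $\mathcal P$ of $[0,T]$, with mesh $|\mathcal P|$, define

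$$Z_{\mathcal P}(\mathbf X,F)=\sum_{[s,t]\in\mathcal P}\big(F(X_s)X_{s,t}+DF(X_s)\cdot\mathbb X_{s,t}\big).$$

We write $\underline r$ for the last point of $\mathcal P$ in $[0,r]$, and $\mathcal D_n$ for the partition into $2^n$ equal intervals. The next two propositions are proved in Section 5.

**Proposition 3.** *Fix a closed ball $B$ and constants $K,L$. Consider all pairs $(\mathbf X,F)$ such that $X$ stays in $B$, (3.1) and (3.2) hold, and $|DF(x)-DF(y)|\le L|x-y|^\gamma$ on $B$. As $|\mathcal P|\to0$, the sums $Z_{\mathcal P}(\mathbf X,F)$ converge, uniformly over these pairs.*

The limit is, by definition, the rough integral $\int_0^TF(X_t)\,d\mathbf X_t$.

For the diffusion, take a continuous version of the Itô integral $\int_0^\cdot X_r\otimes dX_r$. Define, for all $s\le t$ at once,

$$\mathbb J_{s,t}=\int_s^tX_r\otimes dX_r-X_s\otimes X_{s,t},\qquad\mathbb X_{s,t}=\mathbb J_{s,t}+\frac12\int_s^tC(X_r)\,dr.\tag{3.4}$$

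Thus $\mathbb J_{s,t}=\int_s^tX_{s,r}\otimes dX_r$. Denote the resulting pair $(X,\mathbb X)$ by $\mathbf X(\omega)$.

**Proposition 4.** *Almost surely, $\mathbf X(\omega)\in\mathscr C^\alpha_g$. Moreover, the canonical lifts of the linear interpolations of $X$ along $\mathcal D_n$ converge to $\mathbf X(\omega)$ uniformly, in probability.*

The second assertion serves only to identify $\mathbf X(\omega)$ with the lift in [3], which is defined as the limit of these interpolations.

## 4. Main result

Let $R_h$ be the set of continuous paths $X$ such that, for every nonzero $v\in\mathbb V$, the function $t\mapsto h(X_t)v$ is not identically zero. Put

$$\mathbb D=\{(X,\mathbb X)\in\mathscr C^\alpha_g:X\in R_h\}.$$

**Theorem 5 (Diehl–Friz–Mai).** *Let $h$ and $\Sigma$ be as in Section 1. In (ii) and (iii), let them also be of class $C^{1,\gamma}_{\rm loc}$, with $\gamma$ as in (3.3).*

*(i) If $\mathbb P^{0,\Sigma}(R_h)=1$, then the MLE is almost surely well defined and $\mathbb P^{0,\Sigma}[\mathbf X(\omega)\in\mathbb D]=1$.*

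*(ii) With $F=h^\top C^{-1}$, the formulas*

$$\mathbf S_T(\mathbf X)=\int_0^TF(X_t)\,d\mathbf X_t-\frac12\int_0^T(DF\cdot C)(X_t)\,dt,\qquad\hat{\mathbf A}_T(\mathbf X)=I_T(X)^{-1}\,\mathbf S_T(\mathbf X)$$

*define a deterministic, $\rho_\alpha$-continuous map $\hat{\mathbf A}_T:\mathbb D\to\mathbb V$. If $\mathbb P^{0,\Sigma}(R_h)=1$, then*

$$\mathbb P^{0,\Sigma}\big[\hat{\mathbf A}_T(\mathbf X(\omega))=\hat A_T(\omega)\big]=1.$$

*(iii) For $c>0$, give $\Xi=\{\Sigma\in C_b^2:c^{-1}I\le\Sigma\Sigma^\top\le cI\}$ the $C_b^2$ norm. As a function of $(\mathbf X,\Sigma)$, the estimator $\hat{\mathbf A}_T$ is continuous on $\mathbb D\times\Xi$.*

**Remark 6.** The term $DF\cdot C$ is the trace correction of [3]. That paper asks for sufficiently regular coefficients and reviews rough integration for $C_b^2$ integrands. Our hypothesis covers all $C^2$ coefficients and requires no boundedness, so Example 1 is included. Section 6 shows that Lipschitz continuity alone is not enough for (ii).

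**Remark 7.** By equivalence of the laws, the almost sure statements also hold under every $\mathbb P^{A,\Sigma}$.

## 5. Proof of the main result

*Proof of Proposition 3.* By (3.2), adding a point $u$ to an interval $[s,t]$ of a partition changes the sum by

$$\big[F(X_u)-F(X_s)-DF(X_s)X_{s,u}\big]X_{u,t}+\big[DF(X_u)-DF(X_s)\big]\cdot\mathbb X_{u,t}.$$

This has norm at most

$$L|X_{s,u}|^{1+\gamma}|X_{u,t}|+L|X_{s,u}|^\gamma|\mathbb X_{u,t}|\le N(t-s)^{1+\varepsilon},\qquad N=2LK^{2+\gamma}.$$

Consequently, if $\mathcal P'$ adds at most one point to each interval of $\mathcal P$, then

$$|Z_{\mathcal P'}-Z_{\mathcal P}|\le NT|\mathcal P|^\varepsilon.\tag{5.1}$$

Now let $\mathcal P$ be arbitrary, and take any $n$ for which $2^{-n}T$ is smaller than the length of every interval of $\mathcal P$. Each inclusion in the chain

$$\mathcal P=\mathcal P\cup\mathcal D_0\subset\mathcal P\cup\mathcal D_1\subset\dots\subset\mathcal P\cup\mathcal D_n\supset\mathcal D_n$$

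adds at most one point to each interval of the coarser partition. In the $k$th inclusion, $k=0,\dots,n$, the coarser partition has mesh at most $\min(|\mathcal P|,2^{-k}T)\le(|\mathcal P|\,2^{-k}T)^{1/2}$. Summing (5.1) gives

$$|Z_{\mathcal P}-Z_{\mathcal D_n}|\le\kappa|\mathcal P|^{\varepsilon/2},\qquad\kappa=\frac{NT^{1+\varepsilon/2}}{1-2^{-\varepsilon/2}}.$$

Any two partitions $\mathcal P,\mathcal Q$ can be compared with the same $\mathcal D_n$. Therefore $|Z_{\mathcal P}-Z_{\mathcal Q}|\le\kappa(|\mathcal P|^{\varepsilon/2}+|\mathcal Q|^{\varepsilon/2})$, and the sums are uniformly Cauchy. ∎

*Proof of Proposition 4.* By (3.4), both $\mathbb J$ and $\mathbb X$ are continuous and satisfy (3.2). Itô's product rule gives $2\operatorname{Sym}\mathbb X_{s,t}=X_{s,t}\otimes X_{s,t}$. We turn to (3.1).

For $n\ge1$ put $\delta=T/n$. On each of the $n$ windows $[w,w+2\delta]\cap[0,T]$, where $w=0,\delta,\dots,T-\delta$, consider the $d+d^2$ local martingales

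$$M^i_t=\delta^{-\alpha}X^i_{w,t},\qquad M^{ij}_t=\delta^{-2\alpha}\mathbb J^{ij}_{w,t}=\int_w^tM^i_r\,dM^j_r.$$

Let $\eta=\frac12-\alpha>0$. The series $\sum_nn\exp(-\frac12(n/T)^\eta)$ converges. So by (2.1) and Borel–Cantelli, almost surely, for all large $n$, each of these local martingales satisfies

$$\langle M\rangle\le\delta^\eta\quad\Longrightarrow\quad M^*\le1.\tag{5.2}$$

Fix such a sample path. For all large $n$, on every window,

$$\langle M^i\rangle\le2\delta^{2\eta}\max_t|C(X_t)|\le\delta^\eta.$$

Thus $|M^i|\le1$ by (5.2). It follows that $\langle M^{ij}\rangle\le\langle M^j\rangle\le\delta^\eta$, and (5.2) gives $|M^{ij}|\le1$ as well.

Given $s<t$ with $t-s$ small, take $n=\lfloor T/(t-s)\rfloor$. Then $t-s\le\delta\le2(t-s)$, and $[s,t]$ lies in one window. Using (3.2),

$$|X^i_{s,t}|\le2\delta^\alpha,\qquad|\mathbb J^{ij}_{s,t}|=|\mathbb J^{ij}_{w,t}-\mathbb J^{ij}_{w,s}-X^i_{w,s}X^j_{s,t}|\le4\delta^{2\alpha}.$$

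Since $\mathbb X_{s,t}-\mathbb J_{s,t}=O(t-s)$, this proves (3.1) for small $t-s$. For the remaining $s,t$ it follows from boundedness.

Finally, let $(X^n,\mathbb X^n)$ be the lifted interpolation along $\mathcal D_n$. On each $[u,v]\in\mathcal D_n$ we have $\mathbb X^n_{u,v}=\frac12X_{u,v}\otimes X_{u,v}$. Hence $\mathbb X_{u,v}-\mathbb X^n_{u,v}=\operatorname{Anti}\mathbb J_{u,v}$, the antisymmetric part of $\mathbb J_{u,v}$. Summing with (3.2) yields

$$\mathbb X_{0,t}-\mathbb X^n_{0,t}=\operatorname{Anti}\int_0^tX_{\underline r,r}\otimes dX_r\qquad(t\in\mathcal D_n).$$

By (2.2), this tends to $0$ uniformly in probability. Relation (3.2) and the uniform continuity of $X$ and $\mathbb X$ extend the convergence to all pairs $s\le t$. ∎

*Proof of Theorem 5.* **Part (i).** If $X\in R_h$ and $v\ne0$, then

$$\langle I_T(X)v,v\rangle=\int_0^T|\Sigma(X_t)^{-1}h(X_t)v|^2\,dt>0,$$

because the integrand is continuous and not identically zero. So $I_T$ is invertible on $R_h$. Together with Proposition 4, this proves (i).

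**The identity in (ii).** The function $F$ is of class $C^{1,\gamma}_{\rm loc}$, so $\hat{\mathbf A}_T$ is defined on $\mathbb D$ by Proposition 3. Substituting (3.4) into the Riemann sum gives, almost surely,

$$Z_{\mathcal D_n}(\mathbf X(\omega),F)=\int_0^T\big[F(X_{\underline r})+DF(X_{\underline r})X_{\underline r,r}\big]\,dX_r+\frac12\int_0^TDF(X_{\underline r})\cdot C(X_r)\,dr.$$

As $n\to\infty$, the left side converges almost surely to the rough integral. Along every path, the two integrands on the right converge uniformly to $F(X_r)$ and $(DF\cdot C)(X_r)$. By (2.2), the right side converges in probability to $S_T+\frac12\int_0^T(DF\cdot C)(X_r)\,dr$. Hence $\mathbf S_T(\mathbf X(\omega))=S_T(\omega)$ almost surely. Multiplying by $I_T^{-1}$ gives the identity.

**Continuity in (ii) and (iii).** Let $\mathbf X^k\to\mathbf X$ in $\mathbb D$. Let $\Sigma_k=\Sigma$ in case (ii), and let $\Sigma_k\to\Sigma$ in $\Xi$ in case (iii). The paths $X^k$ converge uniformly, stay in one ball $B$, and satisfy (3.1) with one constant $K$.

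Put $C_k=\Sigma_k\Sigma_k^\top$ and $F_k=h^\top C_k^{-1}$. The inverses $C_k^{-1}$ are uniformly bounded on $B$, and $\partial_iC_k^{-1}=-C_k^{-1}(\partial_iC_k)C_k^{-1}$. By the product rule, $F_k\to F$ and $DF_k\to DF$ uniformly on $B$, and the $DF_k$ have a common $\gamma$-Hölder constant there.

For each fixed $\mathcal P$, the finite sums $Z_{\mathcal P}(\mathbf X^k,F_k)$ converge to $Z_{\mathcal P}(\mathbf X,F)$. By Proposition 3, their limit as $|\mathcal P|\to0$ is uniform in $k$. The two limits can therefore be exchanged:

$$\int_0^TF_k(X^k_t)\,d\mathbf X^k_t\longrightarrow\int_0^TF(X_t)\,d\mathbf X_t.$$

The correction term and $I_T$ are Lebesgue integrals whose integrands converge uniformly. Since matrix inversion is continuous at $I_T(X)$, the estimators converge. ∎

## 6. Failure of continuity for less regular coefficients

The threshold in (3.3) cannot be lowered. The example uses rapidly repeated small loops, a familiar source of counterexamples in this subject; compare [2] and [3, Section 7].

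In this section only, we quote the support theorem [5, Section 6]. It states that, for $\beta\in(1/3,1/2)$, the Stratonovich lift of Brownian motion lies with positive probability in any given $\rho_\beta$-neighbourhood of the canonical lift of a smooth path started at $0$.

**Proposition 8.** *Suppose, in place of (3.3), that $\gamma>0$ and $(2+\gamma)\alpha<1$. There is a model with $\Sigma=I$ and a Lipschitz $h\in C^{1,\gamma}_{\rm loc}$ for which $\mathbb D=\mathscr C_g^\alpha$, but no $\rho_\alpha$-continuous map $\Phi$ on $\mathbb D$ agrees almost surely with the MLE.*

*Proof.* Take $d=2$, $\mathbb V=\mathbb R$, $T=2\pi$ and $x_0=0$. Let $h(x)=(1,f(x_1))^\top$, where $f(y)=|y|^{1+\gamma}$ on $[-1,1]$, continued affinely as a $C^1$ function. Every path belongs to $R_h$, and $DF\cdot C=0$.

Suppose that $\Phi$ exists, and choose $\beta\in(\alpha,1/2)$ with $(2+\gamma)\beta>1$. By Theorem 5 with exponent $\beta$, the maps $\Phi$ and $\hat{\mathbf A}_T$ are both $\rho_\beta$-continuous on $\mathscr C^\beta_g$ and agree almost surely. By the support theorem, they agree on the canonical lift of every smooth path started at $0$. For such a path $\mathbb X_{s,t}=O((t-s)^2)$, so the rough integral is the ordinary one, and

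$$\Phi(\mathbf X)=\frac{X^1_{0,T}+\int_0^Tf(X^1_t)\,dX^2_t}{\int_0^T\big(1+f(X^1_t)^2\big)\,dt}.$$

For integers $m\ge1$, consider the figure-eight paths

$$Y_t=r(\sin mt,\ \sin2mt),\qquad r=m^{-1/(2+\gamma)}.$$

Both levels of the canonical lift $\mathbf Y$ vanish over any full period. By (3.2), full periods can be discarded, so

$$|Y_{s,t}|+|\mathbb Y_{s,t}|^{1/2}\lesssim r\min\big(1,m(t-s)\big)\le rm^\alpha(t-s)^\alpha.$$

As $m\to\infty$ we have $rm^\alpha\to0$, and hence $\mathbf Y\to\mathbf 0$ in $\rho_\alpha$. On the other hand,

$$\Phi(\mathbf Y)\longrightarrow\frac1\pi\int_0^{2\pi}|\sin u|^{1+\gamma}\cos2u\,du=\frac1\pi\int_0^{2\pi}\big(|\sin u|^{1+\gamma}-2^{-(1+\gamma)/2}\big)(1-2\sin^2u)\,du.$$

The two factors in the last integral have opposite signs almost everywhere, so the limit is negative. This contradicts $\Phi(\mathbf 0)=0$. ∎
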